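\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\pOm}{\partial\Omega}

\title{A Short Proof of the Regularity of Extremal Solutions for Fourth Order Navier Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u^*$ be the extremal solution of $\Delta^2u=\lambda f(u)$ with Navier boundary conditions on a smooth bounded domain of $\IR^N$, where $f$ is nondecreasing, convex and superlinear with $f(0)=1$. Cowan, Esposito and Ghoussoub proved that $u^*$ is smooth for $N\le5$, and that $f(u^*)\in L^q$ for $q<\frac N{N-2}$ in the remaining dimensions. We derive this theorem from a single test function, $u-\Delta u$. The proof needs no bootstrap, and no pointwise information on $\Delta u$ other than its sign. Adding one pointwise inequality, we also get short proofs of their further results.
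\begin{itemize}
\item $u^*$ is smooth for $N\le7$ when $\liminf_{t\to\infty}ff''/(f')^2>0$.
\item $u^*$ is smooth for $N<8/\gamma$ when $\gamma=\limsup_{t\to\infty}ff''/(f')^2$ is finite.
\item $u^*$ is smooth for $N\le 8$, $N\le\frac{8p}{p-1}$ and $N\le\frac{8p}{p+1}$ when $f(t)$ is $e^t$, $(1+t)^p$ and $(1-t)^{-p}$ respectively, with $p>1$.
\end{itemize}
The same estimates show that $u^*$ is smooth for $N=6$ with no additional hypothesis on $f$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\IR^N$, $N\ge2$, be a smooth bounded domain and let $\lambda>0$. This note concerns the problem
\begin{equation*}\tag{$N_\lambda$}
\left\{\begin{array}{ll}
\Delta^2u=\lambda f(u)&\hbox{in }\Omega,\\
u=\Delta u=0&\hbox{on }\pOm .
\end{array}\right.
\end{equation*}
The function $f$ is smooth, nondecreasing and convex on an interval $[0,a)$, with $f(0)=1$, and is of one of two types:

\medskip
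(R): \quad $a=\infty$ and $f(t)/t\to\infty$ as $t\to\infty$;

\smallskip
(S): \quad $a=1$ and $f(t)\to\infty$ as $t\nearrow1$.

\medskip\noindent
Our purpose is to simplify the regularity theory for the extremal solution of $(N_\lambda)$ due to Cowan, Esposito and Ghoussoub \cite{CEG}. We first describe the second order argument that serves as our model.

\subsection{The second order problem}

For $-\Delta u=\lambda f(u)$ with zero boundary values and $f$ of type (R), the extremal solution was shown to be bounded for $N\le3$ by Nedev \cite{Nedev}, for $N=4$ by Cabr\'e \cite{Cabre} (convex domains) and Villegas \cite{Vil}, and in the optimal range $N\le9$ by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Nedev's proof, as presented in \cite[Section 2]{survey}, has two steps.
\begin{itemize}
\item Stability bounds $f'(u)(-\Delta u)$ in $L^1(\Omega)$.
\item Convexity gives $-\Delta f(u)\le f'(u)(-\Delta u)$, so that $f(u)$ is bounded in $L^q(\Omega)$ for $q<\frac N{N-2}$.
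\end{itemize}
The second step does not depend on the equation. We shall use it unchanged.

\subsection{The fourth order problem}

The main result of \cite{CEG}, which is Theorem \ref{main} below, gives regularity for $N\le5$ and every $f$ of type (R). Its proof there has four stages. The test function $\Delta u$ yields a bound for $\int f''(u)(-\Delta u)|\nabla u|^2$. A nonlinear pointwise lower bound for $-\Delta u$, modelled on work of Souplet \cite{Souplet}, is inserted in this bound. Several differential inequalities for $f$ then lead to an estimate of $\int f(u)^{3/2}/(1+\sqrt u)$. Finally, an infinite bootstrap raises the integrability of $f(u)$.

Higher dimensions have since been reached for particular nonlinearities \cite{CG,DGGW,GW2,HHY}, and under two-sided bounds on $ff''/(f')^2$ \cite{Agh}. For instance, $N\le12$ is known for $e^t$ and $(1+t)^p$. These works rest on a second order form of the stability inequality and do not cover a general $f$, for which we know of no proof other than that of \cite{CEG}.

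Our observation is that the first step of Nedev's argument can be carried out directly for $(N_\lambda)$. The test functions $u$ and $\Delta u$ both occur in \cite{CEG}, but separately. If one tests with $u-\Delta u$, the \emph{cross term} controls $\int f'(u)(-\Delta u)$, and none of the four stages above is needed. This proof is given in Section 3. It uses only the standard facts at the beginning of Section 2. Sections 4--6 recover the other regularity theorems of \cite{CEG} and add the dimension $N=6$, which appears to be new for general $f$ and $\Omega$. No lemma of \cite{CEG} is assumed.

\begin{dfn}
A smooth solution $u$ of $(N_\lambda)$ is \emph{semi-stable} if
\begin{equation}\label{stable}
\lambda\int_\Omega f'(u)\psi^2\le\int_\Omega(\Delta\psi)^2\qquad\hbox{for all }\psi\in H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}
\end{dfn}

We take the existence theory \cite{BG,CDG,GW} as our starting point, as does \cite{CEG}. It provides a number $\lambda^*\in(0,\infty)$, the supremum of the parameters for which $(N_\lambda)$ has a smooth solution, with the following properties.
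\begin{enumerate}
\item For $0<\lambda<\lambda^*$ there is a smallest smooth solution $u_\lambda$. It is semi-stable, and no other smooth solution is.
\item The family $u_\lambda$ increases with $\lambda$. Its pointwise limit $u^*$ as $\lambda\nearrow\lambda^*$ is the \textbf{extremal solution}.
\end{enumerate}
We call $u^*$ \textbf{regular} if $\sup_\Omega u^*<a$. Elliptic regularity then makes it a smooth solution of $(N_{\lambda^*})$.

From now on $\lambda^*/2\le\lambda<\lambda^*$, $u=u_\lambda$ and $v=-\Delta u$. Thus
\[
-\Delta u=v,\quad-\Delta v=\lambda f(u)\quad\hbox{in }\Omega,\qquad u=v=0\quad\hbox{on }\pOm,
\]
and $u,v\ge0$ by the maximum principle. The positive constants $c,C,C_0,\dots$ never depend on $\lambda$. By monotone convergence, uniform $L^q$ bounds for $u$, $f(u)$ or $f'(u)$ pass to $u^*$.

\section{Linear estimates and a condition for regularity}

Let $G$ be the inverse of $-\Delta$ with zero boundary values, so that $v=\lambda Gf(u)$ and $u=Gv$. The operator $G$ preserves order, and the following maps are bounded (see \cite[Chapters 7 and 9]{GT}):
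\begin{align}
&G:L^1\to L^q&&\hbox{for }1\le q<\tfrac N{N-2}\quad(q<\infty\hbox{ if }N=2),\label{L1}\\
&G:L^s\to W^{2,s},\quad G^2:L^s\to W^{4,s}&&\hbox{for }1<s<\infty.\label{Ls}
\end{align}
Since $f''\ge0$, we have Nedev's inequality
\begin{equation}\label{convex}
-\Delta\big(f(u)-1\big)\le f'(u)v,\qquad\hbox{and hence}\qquad 1\le f(u)\le1+G\big(f'(u)v\big),
\end{equation}
because $f(u)-1$ vanishes on $\pOm$.

The next criterion is needed only in Sections 5 and 6. Versions with $q>N/4$ are in \cite[Theorem 2.3]{CEG} and \cite[Proposition 2.2]{Agh}. Splitting the potential in the manner of Brezis and Kato \cite{BK} avoids iteration and includes $q=N/4$.

\begin{thm}\label{criterion}
Let $f$ be of type (R) or (S), and suppose that $\|f(u)\|_1+\|f'(u)\|_q\le C$ for some $q>1$ with $q\ge N/4$. Then $v$ is uniformly bounded in $L^r(\Omega)$ for each $r<\infty$. In case (R), $u^*$ is regular.
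\end{thm}

\begin{proof}
As $\lambda\nearrow\lambda^*$, the functions $f'(u)$ increase to some $V\in L^q$. Let $r$ be so large that $\frac1s:=\frac1q+\frac1r<1$. Then $W^{4,s}\subset L^r$, since $\frac1q\le\frac4N$. By \eqref{convex} we have $0\le v\le\lambda G1+\lambda G^2(Vv)$. So for every $K>0$,
\[
\|v\|_r\le C+C_1\|Vv\|_s\le C+C_1\|(V-K)_+\|_q\|v\|_r+C_1K\|v\|_s ,
\]
with $C_1$ independent of $K$. Fix $K$ so that $C_1\|(V-K)_+\|_q\le\frac13$. Since $1<s<r$, interpolation gives $C_1K\|v\|_s\le\frac13\|v\|_r+C\|v\|_1$, and $\|v\|_1\le C$ by \eqref{L1}. Hence $\|v\|_r\le C$. Taking $r>N/2$, we find that $u=Gv$ is uniformly bounded.
\end{proof}

\section{General nonlinearities in low dimensions}

\begin{thm}[{\cite[Theorem 3.1]{CEG}}]\label{main}
Let $f$ be of type (R). Then $f(u^*)\in L^q(\Omega)$ for all $1\le q<\frac N{N-2}$, and $u^*$ is regular if $N\le5$.
\end{thm}

The proof consists of an energy inequality and the absorption of its right-hand side.

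\begin{lemma}\label{energy}
We have
\[
\int_\Omega\big(uf'(u)-f(u)\big)(u+2v)\le\lambda\int_\Omega f(u).
\]
\end{lemma}

\begin{proof}
Take $\psi=u+v$ in \eqref{stable}. Since $-\Delta\psi=v+\lambda f(u)$ and $\int_\Omega v^2=\lambda\int_\Omega f(u)u$, division by $\lambda$ gives
\[
\int_\Omega f'(u)\big(u^2+2uv+v^2\big)\le\int_\Omega f(u)(u+2v)+\lambda\int_\Omega f(u)^2 .
\]
Multiplying the first inequality of \eqref{convex} by $v$ and integrating by parts gives
\[
\lambda\int_\Omega f(u)\big(f(u)-1\big)\le\int_\Omega f'(u)v^2 .
\]
Add the two inequalities.
\end{proof}

\begin{lemma}\label{absorb}
If $f$ is of type (R), then $\int_\Omega f(u)\le C$ and $\int_\Omega f'(u)v\le C$.
\end{lemma}

\begin{proof}
Put $h(t)=tf'(t)-f(t)+1=\int_0^tsf''(s)\,ds\ge0$. By \eqref{L1} we have $\int_\Omega(u+2v)\le C\int_\Omega f(u)$, so Lemma \ref{energy} yields
\begin{equation}\label{h}
\int_\Omega h(u)(u+2v)\le C_0\int_\Omega f(u).
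\end{equation}
The integral formula for $h$ shows that
\begin{equation}\label{hT}
h(t)\ge T\big(f'(t)-f'(T)\big)\qquad\hbox{for all }t,T\ge0 .
\end{equation}
Superlinearity forces $f'(t)\to\infty$, so $h(t)/f'(t)\to\infty$ by \eqref{hT}. As $f(t)\le1+tf'(t)$, it follows that $th(t)/f(t)\to\infty$. Therefore $2C_0f(t)\le th(t)+C$ for all $t\ge0$, and \eqref{h} gives $\int_\Omega f(u)\le C$. Now $\int_\Omega v$ and $\int_\Omega h(u)v$ are bounded, and \eqref{hT} with $T=1$ bounds $\int_\Omega f'(u)v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{convex}, \eqref{L1} and Lemma \ref{absorb}, $\|f(u)\|_q\le C$ for each $q<\frac N{N-2}$. If $N\le5$, we may choose such a $q$ larger than $\max\{1,\frac N4\}$. Then $u=\lambda G^2f(u)$ is uniformly bounded in $W^{4,q}\subset L^\infty$.
\end{proof}

\section{Higher dimensions (I)}

The first theorem of this section contains \cite[Theorems 4.1 and 4.2]{CEG}. The second extends Theorem \ref{main} by one dimension and is not used elsewhere.

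\begin{thm}\label{L2}
Let $f$ be of type (R) or (S), with $\liminf_{t\to a}\frac{f(t)f''(t)}{f'(t)^2}>0$. Then $\|f(u)\|_2\le C$. In case (R), $u^*$ is regular for $N\le7$.
\end{thm}

\begin{thm}\label{six}
If $f$ is of type (R) and $N=6$, then $u^*$ is regular.
\end{thm}

Define on $[0,a)$ the functions
\[
F(t)=\int_0^t\big(f(s)-1\big)\,ds,\qquad\Phi=2Ff'-(f-1)^2 .
\]
Then $\Phi(0)=0$ and $\Phi'=2Ff''\ge0$. Thus $\Phi\ge0$, that is, $2Ff'\ge(f-1)^2$. Consequently
\begin{equation}\label{Phi}
\Phi'\ge(f-1)^2\,\frac{f''}{f'}\qquad\hbox{wherever }f'>0 .
\end{equation}
The pointwise bound $v^2\ge2\lambda F(u)$ proved next is that of \cite{CEG}, following \cite{Souplet}. We insert it directly in \eqref{stable}, so that no integral involving $\nabla u$ appears.

\begin{lemma}\label{point}
Let $f$ be of type (R) or (S). Then
\[
f'(u)v^2\ge\lambda\big(f(u)-1\big)^2\quad\hbox{in }\Omega,\qquad\hbox{and}\qquad\int_\Omega\Phi(u)\le2\int_\Omega f(u).
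\]
\end{lemma}

\begin{proof}
Let $g=\sqrt{2F}$. Where $g>0$, it is smooth, with $gg'=f-1\ge0$ and $g^3g''=\Phi\ge0$. The continuous function $w=\sqrt\lambda\,g(u)-v$ vanishes on $\pOm$. At a positive maximum of $w$ we would have $\sqrt\lambda\,g(u)>v\ge0$, and so
\[
0\le-\Delta w\le\sqrt\lambda\,g'(u)v-\lambda f(u)\le\lambda g(u)g'(u)-\lambda f(u)=-\lambda,
\]
which is absurd. Hence $v^2\ge2\lambda F(u)$, and therefore
\[
f'(u)v^2\ge\lambda\big(f(u)-1\big)^2+\lambda\Phi(u).
\]
This proves the first claim. The second follows on integrating, because \eqref{stable} with $\psi=v$ reads $\int_\Omega f'(u)v^2\le\lambda\int_\Omega f(u)^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{L2}]
Choose $\delta>0$ and $T<a$ so that $f'>0$ and $ff''\ge\delta(f')^2$ on $[T,a)$. On that interval \eqref{Phi} gives $\Phi'\ge\delta(f-1)^2f'/f\ge\delta(f-2)f'$. Hence $\Phi\ge\frac\delta2(f-2)^2-C$ on $[0,a)$. By Lemma \ref{point},
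\[
\int_\Omega\big(f(u)-2\big)^2\le C+C\int_\Omega f(u),
\]
so $\|f(u)\|_2\le C$. Thus $u$ is uniformly bounded in $W^{4,2}$, which embeds in $L^\infty$ for $N\le7$.
\end{proof}

In the next proof, as in \cite{Vil}, the maximum of $u$ is bounded by a smaller power of itself.

\begin{proof}[\bf Proof of Theorem \ref{six}]
Let $M=\max u$ and $m(t)=|\{u>t\}|$. By Lemma \ref{point} and the monotonicity of $f'$,
\[
f'(u)v\ge\sqrt{\lambda f'(u)}\int_0^uf'(t)\,dt\ge\sqrt\lambda\int_0^uf'(t)^{3/2}\,dt .
\]
Integrating over $\Omega$ and using Lemma \ref{absorb}, we get $\int_0^Mf'(t)^{3/2}m(t)\,dt\le C$.

In dimension six the kernel of $G$ is at most $C|x-y|^{-4}$, so that of $G^2$ is at most $C|x-y|^{-2}$. Hence $G^2\mathbf 1_E\le C|E|^{2/3}$ for every measurable $E\subset\Omega$. Applying $\lambda G^2$ to $f(u)=1+\int_0^Mf'(t)\mathbf 1_{\{u>t\}}\,dt$ and using H\"older's inequality, we obtain
\[
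M\le C+C\int_0^Mf'(t)m(t)^{2/3}\,dt\le C+CM^{1/3}.
\]
Therefore $M\le C$.
\end{proof}

\section{Higher dimensions (II)}

An upper bound on $ff''/(f')^2$ is handled by the same function $\Phi$. The estimate below is \cite[Theorem 5.2]{CEG}, and the one-variable computation is close to that of \cite[Lemma 2.5]{Agh}.

\begin{thm}\label{gamma}
Let $f$ be of type (R), and suppose that $ff''\le\gamma(f')^2$ for large $t$, where $0<\gamma<2$. Then $\int_\Omega f'(u)^{2/\gamma}\le C$, and $u^*$ is regular for $N\le8/\gamma$.
\end{thm}

\begin{proof}
For large $t$ the quotient $f'/f^\gamma$ is nonincreasing, so $(f-1)^2\ge c(f')^{2/\gamma}$. For such $t$, \eqref{Phi} gives $\Phi'\ge c(f')^{2/\gamma-1}f''$. Hence $\Phi\ge c(f')^{2/\gamma}-C$ on $[0,\infty)$. The estimate now follows from Lemmas \ref{point} and \ref{absorb}, and the regularity from Theorem \ref{criterion} with $q=2/\gamma$.
\end{proof}

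\begin{cor}
The extremal solution is regular in each of the following cases:
\begin{enumerate}
\item $f$ is of type (R) and $\limsup_{t\to\infty}\frac{f(t)f''(t)}{f'(t)^2}<\frac8N$;
\item $f(t)=e^t$ and $N\le8$;
\item $f(t)=(1+t)^p$, $p>1$, and $N\le\frac{8p}{p-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case use Theorem \ref{main} if $N\le5$, and Theorem \ref{gamma} with $\gamma=8/N$ if $N\ge6$. In the other two cases use Theorem \ref{gamma} with $\gamma=1$ and $\gamma=1-\frac1p$ respectively.
\end{proof}

\section{The singular power}

The last result is \cite[Theorem 6.1]{CEG}. The value $p=3$, which is excluded there, needs no separate treatment. Larger ranges of $N$ are obtained in \cite{CG,GW2,Agh}.

\begin{thm}
Let $f(t)=(1-t)^{-p}$ with $p>1$. Then $\|f(u)\|_2\le C$, and $\sup_\Omega u^*<1$ if $N\le\frac{8p}{p+1}$.
\end{thm}

\begin{proof}
Here $f'=pf^{1+1/p}$ and $ff''=(1+\frac1p)(f')^2$. Theorem \ref{L2} gives the $L^2$ bound, which is also a bound for $f'(u)$ in $L^q$ with $q=\frac{2p}{p+1}>1$. If $N\le4q$, Theorem \ref{criterion} bounds $v$ in every $L^r$, $r<\infty$. The first inequality of Lemma \ref{point} implies
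\begin{equation}\label{last}
f(u)^{1-1/p}\le C(1+v^2).
\end{equation}
So $f(u)$ is bounded in every $L^r$, $r<\infty$, and $v=\lambda Gf(u)$ is bounded in $L^\infty$. Using \eqref{last} once more we get $f(u)\le C$, that is, $u\le1-c$.
\end{proof}

\end{document}
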